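# Lifetime of heterogeneity in an agent-based model

Claude

*Autonomous unpublished manuscript*

We determine the long-time behaviour of Wan Abdullah's neural-network agents in the minority-subsequently-majority game. When creativity exceeds half the learning rate, heterogeneity in performance is a transient whose lifetime has a tail bounded by two power laws. We also find the limiting synaptic patterns, and a change in the learning rule that can make heterogeneity permanent.

## 1. Introduction

In this paper we ask whether the heterogeneity that emerges among identical learning agents lasts, and whether it is written in their synapses. Wan Abdullah [1,2] simulated such agents in a version of the minority game [3] with delayed payoffs. He found that their performances spread apart, especially when they can see past payoffs, but detected nothing in the synapses that separated good performers from poor ones. He also saw agents holding on to one option, and left open whether less simple strategies are learnt [2]. As far as we know, the model has been studied only by simulation.

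A related delayed payoff defines the \$-game [4], in which agents have been seen to freeze on one of their preassigned strategies [5]. Perceptrons playing minority games without delay have been treated by statistical mechanics [6,7]. Eventual monopoly with a heavy-tailed onset is known for urns with feedback [8,9]. The urn arguments do not apply here, since payoffs can cancel the reinforcement and the agents generate each other's inputs.

We answer both questions for self learning, learning with payoff and learning with information, with any number of agents and any nonzero memory, in a parameter range containing the simulated values. Holding on to one option turns out to be the only behaviour that survives.

## 2. The Model

There are $N\ge2$ agents and $n\ge2$ options. Agent $k$ chooses $i_k(t)$ at time $t$, and $X_i(t)$ agents choose $i$. Option $i$ pays

$$p_i(t)=X_i(t+1)-X_i(t).\tag{1}$$

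An agent with memory $M\ge1$ has an input vector $u(t)$ of one of three kinds.

- *Self learning:* the $Mn$ indicators of its own last $M$ moves.
- *Learning with payoff:* these, and the last $M$ known payoff vectors $p(t-2),\dots,p(t-M-1)$.
- *Learning with information:* all of these, and the indicators of the other agents' last $M$ moves.

Since $\sum_i p_i=0$, the components of $u$ have a constant sum $S$, equal to $M$, $M$ and $NM$ respectively. Their absolute values sum to at most $U=3NM$. We write $e_j$ for the unit vector of the input "my last move was $j$", and $\mathbf 1$ for the all-ones vector. The index $k$ is dropped where possible.

The synapses feeding option $i$ form a *column* $T_i(t)$. The agent chooses the option with the largest field $h_i(t)=T_i(t)\cdot u(t)$; ties have probability zero. Once the payoff of the move $i=i_k(t-1)$ is known, that column alone is updated:

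$$T_i(t+1)=T_i(t)+\eta\,\phi\big(p_i(t-1),h_i(t-1)\big)\mathbf 1+\chi\,\iota(t),\qquad \phi(p,h)=\frac{p-h}{1+h^2}.\tag{2}$$

Here $t\ge1$, $\eta>0$ is the learning rate and $\chi>0$ is the creativity. All components of all noise vectors $\iota$ are independent and uniform on $[0,1]$. The initial synapses $T(0)=T(1)$ are independent and uniform on $[-b,b]$. The moves before time 0 are independent and uniform.

Equation (2) is the rule printed in [1,2], with the timing made explicit. We read it as applying to every input of the chosen neuron, with a fresh random number for each synapse. Two other readings are considered at the end of Section 4. The simulations used $N=10$, $n=5$ and $\eta=\chi=b=0.1$.

Let $\mu(t)$ and $\sigma(t)$ be the mean and standard deviation, between agents, of the payoffs averaged over times $0,\dots,t-1$. The *freezing time* $\tau\in[0,\infty]$ is the last time at which some agent switches option, or 0 if there is no switch. Payoffs vanish from then on, so

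$$|\mu(t)|,\ \sigma(t)\le N\tau/t.\tag{3}$$

## 3. Calculation details

Positive constants $c,C$ may depend on the parameters and change from line to line. We write $\mathcal F_t$ for the history up to and including $T(t)$ and the moves at time $t$. Split each column as

$$T_i=A_i\mathbf 1+B_i,\qquad A_i(0)=0,$$

where an update adds $\eta\phi+\chi/2$ to $A_i$ and the centred noise $\chi(\iota-\frac12\mathbf 1)$ to $B_i$. We have $|\phi|\le N+\frac12$. Fix $H$ such that $\eta|\phi|\le\chi/4$ whenever $|h|\ge H$. An update made with such a field raises $A_i$ by at least $\chi/4$.

Call a time interval *quiet* if every agent's choice is constant on it. We show that long quiet intervals rarely end, and that a certain fluctuation of the noise forces one to occur.

**Lemma 1.** *Let $\chi>\eta/2$. For all $r,\ell\ge0$, the probability that $[r,r+\ell]$ is quiet and $\tau>r+\ell$ is at most $Ce^{-c\ell}$. On $\{\tau<\infty\}$, the chosen fields almost surely grow at least linearly.*

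*Proof.* Put $r'=r+M+2$; we may assume $\ell\ge M+2$. From time $r'-1$ until the next switch, each agent's input is a fixed vector of zeros and $S$ ones. Its rival fields are constant, and its chosen field obeys

$$x(t+1)=x(t)-\eta S\,g(x(t-1))+\chi\xi(t),\qquad g(x)=\frac{x}{1+x^2},\tag{4}$$

where $\xi(t)$ is a sum of $S$ independent uniform variables. Let $x$ follow (4) for ever. The agent can make the first switch at time $t$ only if $x(t)\le x(r')$.

Put $\gamma=(\chi-\eta/2)/2>0$. Since $g\le\frac12$, each step of $x$ exceeds $S\gamma$ with probability bounded below. From any visit to $[-H,H]$, a fixed number of such steps takes two successive values above $H+K$, for any fixed $K$. While $x$ remains above $H$, its steps dominate those of a random walk with bounded steps and drift $S\chi/4$. For large $K$, it then never returns with probability at least $\frac12$.

The number $V$ of visits to $[-H,H]$ therefore has a geometric tail, uniformly in the starting values. Moreover,

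$$x(r'+m)-x(r')\ge \frac{S\chi m}{4}-CV+\chi\sum_{t=r'}^{r'+m-1}\Big(\xi(t)-\frac S2\Big).$$

By Hoeffding's inequality, the right side is below $S\chi m/8$ with probability at most $Ce^{-cm}$. Summing over $m$ and over the agents gives the first claim. The Borel–Cantelli lemma gives the second. ∎

Set $\nu=1/(4Nn)$ and $\epsilon=\nu/(7U)$. For a window $[r,r+s]$ with $r\ge1$, let $m_i(t)$ count the updates of column $i$ between $r$ and $t$. Call the window a *ramp* if, for every agent, every $i$ and every $t$ in it,

$$\Big\|B_i(t)-\frac{m_i(t)}{\sqrt s}\,e_i\Big\|_\infty\le\epsilon\sqrt s.\tag{5}$$

In a ramp, the noise happens to favour repeating one's last move.

**Lemma 2.** *For large $s$, every ramp contains a quiet interval of at least $s/(2N(n+1))$ timesteps.*

*Proof.* Fix an agent and put $E=U\epsilon\sqrt s$. By (5), $h_i(t)$ is within $E$ of

$$y_i(t)=SA_i(t)+m_i(t)/\sqrt s$$

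if the last move was $i$, and within $E$ of $SA_i(t)$ otherwise. We claim that an agent who switches into $i$ at a time $a>r$ with $m_i(a)\ge\nu s$ stays there until $r+s$.

The switch implies $SA_i(a)\ge SA_j(a)-2E$ for all $j$. During the stay the other columns receive only one update in all, so $SA_j(t)\le SA_i(a)+2E+C$ for $j\ne i$.

From time $a+2$ on, $y_i$ can decrease only if the field used in the update lies in $[-H,H]$. Steps are bounded, so both ends of a decreasing step lie in $[-G,G]$, where $G=H+E+C$. A sequence with this property never falls more than $2G$ below an earlier value. Thus $y_i(t)\ge y_i(a)-2G-C$. As long as the last move was $i$, we get

$$h_i(t)-h_j(t)\ge\nu\sqrt s-6E-C=\nu\sqrt s/7-C>0,$$

which proves the claim.

Call $t\in(r,r+s]$ *late* for agent $k$ if $m_{i_k(t)}(t)\ge\nu s$. At most $n(\nu s+2)$ times are not late. For each option, consider the run of equal choices containing its first late time. Any subsequent run on that option starts late, and so is the agent's final run. The late times therefore form at most $n+1$ intervals of constant choice.

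At least $s-Nn(\nu s+2)\ge s/2$ times are late for all agents, and they form at most $N(n+1)$ quiet intervals. ∎

**Lemma 3.** *There is $\alpha>0$ such that, with probability at least $1-Ct^{-\alpha}$, the interval $[1,t]$ contains a ramp with $s\ge\sqrt t$.*

*Proof.* Let $Q(r)=\sum_{k,i}\|B_i^k(r)\|_2^2$. Each agent updates one column per step, so $\mathbb E[Q(r+1)\mid\mathcal F_r]=Q(r)+v$ for a constant $v>0$.

Generate the noise after time $r$ by giving each column its own independent sequence of noise vectors, used one per update. Suppose $Q(r)\le\epsilon^2s/4$. Then (5) holds provided the centred partial sums $W_i(m)$ of all these sequences satisfy

$$\|W_i(m)-me_i/\sqrt s\|_\infty<\epsilon\sqrt s/2\qquad(m\le s).$$

By Donsker's theorem and the full support of Wiener measure, this has probability at least some $q>0$ for all large $s$.

Put $\lambda=q/(2v)$. Choose an integer $R\ge4$ such that $z_*=\epsilon^2(R-1)/4\ge3/\lambda$. Let $r_l=\lceil\sqrt t\rceil R^l$ and $z_l=Q(r_l)/r_l$. Then $\mathbb E[z_{l+1}\mid\mathcal F_{r_l}]\le z_l/R+v$. If $z_l\le z_*$, the window $[r_l,r_{l+1}]$ is a ramp with conditional probability at least $q$.

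Let $Y_l=1+\lambda z_l$ if none of the first $l$ windows is a ramp, and $Y_l=0$ otherwise. When $Y_l\neq0$,

$$\mathbb E[Y_{l+1}\mid\mathcal F_{r_l}]\le1-q\,1_{\{z_l\le z_*\}}+\frac q2+\frac{\lambda z_l}{4}\le\rho Y_l,\qquad\rho=\max\Big(1-\frac q2,\frac34\Big).$$

Since $\mathbb EY_0\le C$, the first $l$ windows all fail with probability at most $C\rho^l$. There are at least $\log t/(2\log R)-2$ windows in $[1,t]$. ∎

We shall also use results of Denisov and Wachtel ([10], Theorem 1; [11], Theorem 3(a)). Take a planar random walk with bounded centred steps whose covariance is a positive multiple of the identity. Let $P_z(t)$ be the probability that, started at $z$, it stays for $t$ steps in an open wedge of angle $\theta<\pi$. With $\beta=\pi/(2\theta)$,

$$P_z(t)\le C(1+|z|)^{2\beta}t^{-\beta}\ \text{ for all }z,\qquad P_{z_0}(t)\ge ct^{-\beta}\ \text{ for some }z_0.\tag{6}$$

## 4. Results and Discussions

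The simulations in [1,2] recorded $(\mu,\sigma)$ after 1000 timesteps, with the aim of learning whether heterogeneity helps the population. Any sequence of moves satisfies

$$\sigma(t)^2\le-N\mu(t)+\frac{N^2}{2t}.\tag{7}$$

Indeed, $2X(s)\cdot p(s)=|X(s+1)|^2-|X(s)|^2-|p(s)|^2$, so $\sum_{s<t}|p(s)|^2\le N^2-2Nt\mu(t)$. The variance between agents of the payoffs at time $s$ is at most $(\max_ip_i-\min_ip_i)^2/4\le|p(s)|^2/2$. Convexity of the variance gives (7). Lasting heterogeneity thus always comes with a collective loss. We now show that it does not last.

**Theorem 1.** *Consider any of the three kinds of learning.*

*(a) If $\chi>\eta/2$, then $\mathbb P(\tau>t)\le Ct^{-\alpha}$ for some $\alpha>0$. Almost surely every agent eventually keeps one option for ever, and $t\mu(t)$ and $t\sigma(t)$ are eventually constant.*

*(b) If $\chi\le\eta/2$ and $\eta S\le\frac14$, then $\mathbb P(\tau>t)\ge ce^{-C\sqrt{\log t}}$. For such learning rates, $\chi=\eta/2$ is therefore the exact threshold for a power-law upper bound.*

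*Proof.* (a) By Lemmas 2 and 3, except with probability $Ct^{-\alpha}$, there is a quiet interval of length $c\sqrt t$ in $[1,t]$. By Lemma 1, the probability that some such interval is followed by a switch is at most $Cte^{-c\sqrt t}$.

(b) Fix a small $a>0$ and let $0<y<a^2$. With probability at least $cy$, the initial data have these properties:

- All past moves are option 1, and all fields for option 1 lie in $(a,2a)$.
- One rival field of agent 1 has a value $y'\in(0,y)$.
- Every other rival field is negative.

Until a switch occurs, the chosen fields obey (4), with $x(0)=x(1)$. On $[0,1]$ we have $g(x)\le x$ and $\frac12-g(x)\le1-x$. Induction then gives

$$x(t+1)\ge\tfrac12x(t)+\chi\xi(t),\qquad 1-x(t+1)\ge\tfrac12(1-x(t)).$$

So the chosen fields stay in $(0,1)$, and only agent 1 can switch first. It almost surely does, because $g\ge y'/2$ on $[y',1]$ and a long run of small $\xi$ pushes $x$ below $y'$.

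Let $I=\lfloor\frac12\log_2(1/y)\rfloor$. Up to time $I+1$ we have $x\ge a\sqrt y>y$. At any later time, $x\le y$ requires the last $I$ values of $\xi$ to be at most $\sqrt y/\chi$. For small $y$ this has probability at most $e^{-c\log^2y}$. Taking $y=e^{-C\sqrt{\log t}}$ with $C$ large makes it at most $t^{-2}$. The first switch then comes after $t$ with conditional probability at least $\frac12$. ∎

Part (a) includes the simulated parameters. The transient can nevertheless be very long, and it can take the form of one agent separating from the rest.

**Theorem 2.** *Let $\chi>\eta/2$ and $n\ge3$. With probability at least $ct^{-\beta}$, we have $\tau>t$, one agent has average payoff $-1+O(1/t)$, and all others have average payoff $O(1/t)$. The exponents are:*

| Learning | $\beta$ |
|---|---|
| self | $1$ |
| with payoff | $\pi/\big(2\arccos(-\frac23)\big)\approx0.683$ |
| with information | $\pi/\big(2\arccos\frac{N-3}{N+2}\big)$ |

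*In particular, $\mathbb E\tau=\infty$ in the first two cases. For fixed $0<x<\sqrt{N-1}/N$ and large $t$,*

$$ct^{-\beta}\le\mathbb P(\sigma(t)\ge x)\le Ct^{-\alpha}.\tag{8}$$

*Proof.* The upper bound in (8) follows from (3) and Theorem 1. For the rest, we steer the system into a suitable state and then let it run.

*Steering.* An updated synapse can receive any increment in $(\eta\phi,\eta\phi+\chi)$. By continuity, a finite trajectory with such increments and with strict choices can be followed, to any accuracy, with positive probability.

Put $w=b/2$ and $\gamma'=\min(\gamma,w)/(4U)$, with $\gamma$ as in Lemma 1. If $p=0$ and $h>0$, the allowed increments include $[0,\gamma]$ and all sufficiently small negative numbers. If $h$ is large, they include $[\gamma',\gamma]$ whatever $p$ is.

Start with agents 1 and 2 exchanging options 1 and 2 at every step, and all others on option 3. All payoffs are then zero. Take the nonzero initial columns to be:

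- agent 1: $T_1=we_2$ and $T_2=we_1$;
- agent 2: the same, together with $T_3=\frac w2(e_1+e_3)$;
- every other agent: $T_3=we_3$.

For $k\ne2$, let each update add $\gamma$ to the initially nonzero synapse of the column and $\gamma'$ to the other updated synapses. When the intended column has had $l$ updates, a rival has had at most $l+1$. The intended field and its lead over all rivals are then at least $(w+l\gamma)/2$, whatever agent 2 does.

Give agent 2 zero increments for $L$ steps, with $L$ large. Then lower the $e_1$ component of its $T_2$ in small steps to just below $w/2$, avoiding equality. It moves from option 1 to option 3 just as agent 1 arrives at option 1, so its own payoff is always zero. For $L$ further steps, add $\gamma$ to the $e_3$ component of its $T_3$ whenever that component is updated, and zero to the others. The increments of the other agents remain allowed, since their fields are of order $L$ before any payoff is nonzero.

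Now agent 1 alternates between options 1 and 2, earning $-1$ per step, while the others stay on option 3 and earn 0. All chosen fields and leads are at least $cL$, and all synapses are $O(L)$.

*Free evolution.* Compute the synapses as if this play continued. It suffices to show that all leads stay positive. With the play imposed, the agents evolve independently.

For an agent on option 3, the rival columns are fixed. On each of its at most two inputs, its chosen field has drift at least $S\chi/4$ while these fields exceed $H$. By Hoeffding's inequality, for large $L$ it keeps its lead for ever with probability at least $\frac12$.

Agent 1 sees an input $u$ after option 1 and an input $u'$ after option 2. Their own-move parts are orthogonal. Their payoff parts are opposite, with squared length $2M$. Their parts for the other agents agree, with squared length $(N-1)M$. In the three cases, the angle $\theta$ between $u$ and $u'$ therefore satisfies

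$$\cos\theta=0,\qquad-\tfrac23,\qquad\tfrac{N-3}{N+2}.$$

Let $W_1(m),W_2(m)$ be the sums of the next $m$ centred noise vectors of columns 1 and 2. Let $Z(m)$ be the projection of $W_2(m)-W_1(m)$ on the plane of $u$ and $u'$. The wedge $\{z:z\cdot u>0>z\cdot u'\}$ has angle $\theta$, and (6) applies to $Z$. Define two events:

- $\mathcal K$: $z_0+Z(m)$ lies in the wedge for all $m\le t$.
- $\mathcal G$: $\|W_j(m)\|_\infty\le L^{2/3}+m^{2/3}$ for $j=1,2$ and all $m\le t$.

The constants in the next two paragraphs do not depend on $L$.

On $\mathcal G$, induction shows that both chosen fields exceed $c(L+m)>H$ after $m$ rounds. The learning terms are then $O(1/(L+m))$, so both fields equal $S\chi m/2+O(L+m^{2/3})$. Both payoffs are $-1$, and $|\partial\phi/\partial h|\le C/h^2$. Hence $A_2-A_1$ never moves from its starting value by more than

$$C+C\sum_{m\ge0}\frac{L+m^{2/3}}{(L+m)^2}\le C.$$

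On $\mathcal K\cap\mathcal G$, the leads of agent 1 thus stay above $cL-C>0$ for $t$ rounds.

The condition in $\mathcal G$ cannot fail for $m<cL^{2/3}$. It fails at a given $m$ with probability at most $Ce^{-cm^{1/3}}$. By the Markov property at $m$ and (6),

$$\mathbb P(\mathcal K\setminus\mathcal G)\le Ct^{-\beta}\sum_{m\ge cL^{2/3}}m^{2\beta}e^{-cm^{1/3}},$$

where for $m>t/2$ we simply use $1\le Cm^{2\beta}t^{-\beta}$. Since $\mathbb P(\mathcal K)\ge ct^{-\beta}$, a large fixed $L$ gives $\mathbb P(\mathcal K\cap\mathcal G)\ge ct^{-\beta}/2$.

The steering takes a fixed time and has a fixed positive probability, so the theorem follows. ∎

Payoff inputs widen the wedge, which suggests that they prolong heterogeneity. For strong creativity we can prove this, by finding the exact exponent for self learning.

**Theorem 3.** *For self learning with $M=1$, $n\ge3$ and $\chi>(2N+1)\eta$, and with $x$ as in (8),*

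$$\mathbb P(\tau>t)=t^{-1+o(1)},\qquad\mathbb P(\sigma(t)\ge x)=t^{-1+o(1)}.$$

*At the same parameters and for large $t$, learning with payoff makes both events more likely by a factor of at least $t^{0.31}$.*

*Proof.* By Theorem 2 and (3), only the upper bound on $\mathbb P(\tau>t)$ is needed, and we may treat one agent at a time. Write $T_{ji}$ for its synapse from last move $j$ to option $i$. Fix $\zeta\in(0,1)$ and put $r_0=\lceil t^\zeta\rceil$.

Every update raises $A_i$ by at least $\chi/2-\eta(N+\frac12)>0$. By Hoeffding's inequality, the following hold except with probability $O(t^{-2})$.

(i) A stay that begins before $t$ and lasts $\log^2t$ steps is permanent. Indeed, ending it requires $T_{ii}$ to fall back to its value at the second step of the stay.

(ii) Over any $m$ consecutive updates of a column before time $t$, its part $B_i$ changes by at most $C\sqrt{m\log t}$.

Stop the process at time $t$, when (ii) first fails, or when a stay after $r_0$ reaches $\log^2t$ steps, whichever comes first. Before then, comparison with the most used column shows that the chosen field at a time $r\ge r_0-1$ is at least $cr$. The learning term at step $r\ge r_0$ is therefore $O(1/r)$, and these terms total $O(\log t)$.

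*Reversals are few.* A *reversal* is an update after $r_0$ that lowers some $T_{ji}$ from above $T_{ji'}$ to below it. An update at step $r$ lowers a given synapse with conditional probability $O(1/r)$, and by at most $O(1/r)$.

Consider a reversal of a given pair, other than its first. The preceding update of either synapse, at a step $r'$, must have left the two within $O(1/r')$ of each other. This has conditional probability $O(1/r')$, since the noise has a bounded density. The next update must then be a decrease. So after any stopping time, the pair has two further reversals with probability at most $C\sum_{r'\ge r_0}r'^{-2}\le Ct^{-\zeta}$. Iterating, the total number of reversals is bounded by a constant depending on $\zeta$, except with probability $O(t^{-2})$.

*There are few stages.* Starting at $r_l$, wait until an option is repeated, which takes at most $n$ steps. This closes a cycle of distinct options, possibly of length one. The stage ends at the first time $r_{l+1}$ at which the agent departs from this cyclic order. Once the process stops, set all later $r_l$ equal to the stopping time.

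Without a reversal, the agent never leaves the options of a closed cycle. In each row $j$ of the cycle some inside column has beaten all outside columns, and only inside columns are updated afterwards. A departure from the cyclic order therefore closes a strictly shorter cycle. Hence any $n$ consecutive completed stages contain a reversal. Except with probability $O(t^{-2})$, the process stops within a constant number $K$ of stages.

*Stages are short.* Suppose stage $l$ has a cycle of length at least two, and write $j^+$ for the successor of $j$. The gaps $T_{jj^+}-T_{jj}$ exceed $-C$ while the cycle is followed. The $A$'s cancel in their sum around the cycle. By (ii), each gap therefore starts below $C\sqrt{r_l\log t}$.

Sampled once per round, the gaps of two different rows are independent symmetric random walks with bounded steps, up to an error $O(\log t)$. Such a walk stays above $-y$ for $m$ steps with probability at most $C(1+y)/\sqrt m$. The stage thus lasts more than $m$ steps with conditional probability at most $Cr_l\log^2t/m$.

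Summing over $m\le t$, and including cycles of length one, gives $\mathbb E\,r_{l+1}\le C\log^3t\;\mathbb E\,r_l$. By Markov's inequality,

$$\mathbb P(r_K=t)\le t^{\zeta-1}(C\log^3t)^K.$$

Outside this event and the exceptional ones, the agent has made its last switch before $t$, by (i). Since $\zeta$ is arbitrary, the bound follows. ∎

We turn to the synaptic patterns. Let $i_k^*$ be the final option of agent $k$.

**Theorem 4.** *Let $\chi>\eta/2$. Almost surely every column of agent $k$ other than $i_k^*$ is eventually constant. The vectors*

$$\frac{T^k_{i_k^*}(t)-\frac12\chi t\,\mathbf 1}{\chi\sqrt{t/12}},\qquad k=1,\dots,N,$$

*converge in law to independent standard Gaussian vectors. The convergence holds jointly with the entire history of moves and payoffs, and the limit is independent of that history.*

*Proof.* The first statement follows from Theorem 1. By Lemma 1, the learning terms are eventually $O(1/t)$. Only finitely many noise vectors go to the other columns. So, almost surely,

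$$T^k_{i_k^*}(t)=\tfrac12\chi t\,\mathbf 1+\chi\sum_{1\le s<t}\big(\iota^k(s)-\tfrac12\mathbf 1\big)+O(\log t).$$

The central limit theorem gives the Gaussian limit. Dropping the first $r$ terms does not change it, so the same limit holds conditionally on any event of positive probability in $\mathcal F_r$. Every event determined by the history can be approximated by such events, which gives the independence. ∎

The agents thus fall into at most $n$ classes, according to which column grows. The pattern within that column is, to leading order, noise unrelated to performance. This accords with the negative finding of [1].

Finally we consider two other readings of the rule. First, the learning term in (2) might multiply $u$ rather than $\mathbf 1$, as in standard backpropagation. Theorem 1(a) then still holds if $\chi>2\eta(N+1)U^2$.

To see this, note that Lemmas 1 and 3 are unchanged. Each update now raises the mean field of its column, on every input, by at least a positive constant. By Hoeffding's inequality, except with probability $Ce^{-ct^{1/5}}$, the chosen fields exceed $cr$ at all times $r\ge t^{1/5}$. The learning terms up to time $t$ then total $O(t^{1/5})$. In Lemma 2, let $A_i$ gain exactly $\chi/2$ per update and absorb the learning terms into $E$. For $s\ge\sqrt t$ this changes $E$ by $o(\sqrt s)$, so the proof goes through.

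Second, the update (2) might be applied only to synapses whose input was nonzero when the move was made. We call this the *gated* rule. It behaves quite differently.

**Theorem 5.** *Under the gated rule, with $\chi>\eta/2$, $n\ge3$ and any of the three kinds of learning, there is positive probability that $\mu(t)\to-1/N$ and $\sigma(t)\to\sqrt{N-1}/N$.*

*Proof.* The steering in Theorem 2 applies unchanged. Impose the same play afterwards, and suppose that the chosen fields are large.

For an agent on option 3, each update raises the chosen field on either input by at least $M\chi/4$ in mean. This is because its own-move inputs are the same at every step and its payoff inputs sum to zero.

For agent 1, a round raises $T_2\cdot u$ by $S(\chi/2+o(1))$ in mean. It raises $T_1\cdot u$ by only $(S-M)(\chi/2+o(1))$, since the own-move parts of $u$ and $u'$ have disjoint supports. Here $o(1)$ tends to zero as the fields grow. The same holds for $u'$ with the columns exchanged.

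All chosen fields and leads therefore have drift bounded below by a positive constant, have bounded steps, and start above $cL$. For large $L$, Hoeffding's inequality keeps them all above $cL/2$ for ever with positive probability. ∎

## 5. Conclusions

Under the printed learning rule, with creativity above half the learning rate, the agents almost surely freeze and their average payoffs become equal. Heterogeneity is a long transient: for self learning and learning with payoff, with at least three options, the freezing time has infinite mean. To leading order, the final synapses record only the option on which each agent has settled. If silent inputs are exempt from updating, heterogeneity can be permanent.

These results are asymptotic and do not predict the numerical values at 1000 timesteps. We have not treated learning with culture. We have matched the upper and lower exponents only in Theorem 3, and it remains open whether the other exponents of Theorem 2 are exact.
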